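\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\title{Lattice polytopes for Kirillov--Reshetikhin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a normal lattice polytope to every fundamental coweight in every affine type, twisted or untwisted. The integer points in its dilations label monomial bases of the corresponding Demazure modules, which in the untwisted case are Kirillov--Reshetikhin modules. As a result, every fundamental Schubert variety of an affine Grassmannian degenerates, in its minimal embedding, to a projectively normal Gorenstein toric Fano variety cut out by quadrics. The same holds for a sequence of Schubert varieties exhausting the affine Grassmannian. We also characterize the vertices of the polytopes. The proofs are independent of the type.
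\end{abstract}

\maketitle

\section*{Introduction}

FFLV polytopes \cite{FFL1,FFL2} label monomial bases in the irreducible representations of $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$. Much of their usefulness comes from the Minkowski property: an integer point attached to a sum of two weights is a sum of integer points attached to the summands. This is why they give toric degenerations of flag varieties inside the original projective space. The resulting Minkowski decomposition is also the starting point of the study of their vertices by Feigin and Makhlin \cite{FM}.

In his survey \cite{Fe} Feigin asks for toric degenerations of affine flag varieties and for the corresponding bases of modules over affine and current algebras. The first objects to consider are the Schubert varieties $X_{\omega_i}$ of the affine Grassmannian attached to fundamental coweights. Their homogeneous coordinate rings are sums of dual Kirillov--Reshetikhin (KR) modules \cite{FL2}. We construct polytopes with the Minkowski property for all of them, in all types.

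Let us recall what was known. For a minuscule coweight $X_{\omega_i}$ is a flag variety, the KR modules are irreducible, and poset polytopes solve the problem (see \cite{BD,SW}, and \cite{Kus} for the affine crystal structure on FFLV polytopes). For $SL_2$ the Schubert varieties of the affine Grassmannian lead to lecture hall polytopes \cite{CCFL}. For a general Schubert variety one has string polytopes \cite{Li,Ca} and Nakashima--Zelevinsky polytopes \cite{NZ,N1,N2,FN}. These are a priori only rational, and string polytopes do have fractional vertices already for classical groups \cite{Ste}. The degenerations they define may therefore require a Veronese re-embedding. Fujita \cite{Fu} proved the Minkowski property for a class of Nakashima--Zelevinsky polytopes in the finite types $A$--$D$ and $G_2$. We know of no earlier construction of normal lattice polytopes for all the varieties $X_{\omega_i}$.

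The proof combines two observations. The first is that the Nakashima--Zelevinsky realization attached to the powers of a Coxeter element $c$ is additive in the highest weight. The idea here is not ours. This realization is Nakajima's monomial crystal in other coordinates \cite{Nak,K3}, and in simply laced types products of monomial crystals were shown to be crystals in \cite{KTWWY,Gi} by means of graded quiver varieties. We give an elementary form of that argument which works for all affine Cartan matrices. The second observation is that every fundamental coweight is conjugate, under the finite Weyl group, to a vertex of one of the alcoves $c^nA$, where $A$ is the fundamental alcove. We derive it from the geometry of affine Coxeter elements, which goes back to \cite{St,Mc}.

Our result has two limitations. We reach an infinite family of dominant coweights, but not all of them. Also, our monomials are taken in the Chevalley generators, so they do not form PBW bases in the sense of \cite{FFL1}.

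Section~\ref{defsec} contains the definitions and the statements. The two observations are proved in Sections~\ref{minksec} and~\ref{axialsec}. The polytopes, bases and degenerations are constructed in Section~\ref{basissec}, and Section~\ref{vertsec} treats quadratic relations and vertices.

\section{Definitions and results}\label{defsec}

Let $\widehat{\mathfrak g}$ be a complex affine Kac--Moody algebra with nodes $I=\{0,\dots,r\}$, Cartan matrix $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$, negative Chevalley generators $f_i$ and fundamental weights $\La_i$. For a dominant integral weight $\La$ we denote by $V(\La)$ the irreducible module with highest weight vector $v_\La$.

The Weyl group $W$ acts on an $r$-dimensional Euclidean space $E$ with fundamental alcove $A$. Let $o_j$ be the vertex of $A$ fixed by all $s_i$ with $i\ne j$. We take $o_0$ as the origin and denote its stabilizer by $W_0$. There is a reduced irreducible root system $\Phi\subset E^*$, with simple roots numbered by $1,\dots,r$, such that the walls are the hyperplanes $\{\alpha=n\}$ with $\alpha\in\Phi$, $n\in\ZZ$ (see \cite[VI.2]{Bo}). Let $Q\subset P\subset E$ be its coroot and coweight lattices and $\omega_1,\dots,\omega_r$ its fundamental coweights. Then $W=W_0\ltimes Q$. A node $j$ is \emph{special} if $o_j\in P$, and these vertices $o_j$ form a system of representatives of $P/Q$.

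Every $\la\in P$ can be written as $wo_j$ with $w\in W$ and a unique special $j$. Let $\mathfrak p\subset\widehat{\mathfrak g}$ be generated by the Borel subalgebra and the $f_i$ with $i\neq0$, and let $\mathcal P$ be the corresponding parahoric group. For $m\ge0$ put
\[
D(m,\la)=U(\mathfrak p)\,v_{w(m\La_j)}\subset V(m\La_j),\qquad
X_\la=\overline{\mathcal P\cdot[v_{w\La_j}]}\subset\mathbb P(D(1,\la)),
\]
where $v_{w\La}$ is an extremal weight vector. Both objects depend only on $W_0\la$, and the homogeneous coordinate ring of $X_\la$ is $\bigoplus_m D(m,\la)^*$.

Suppose that $\widehat{\mathfrak g}$ is the untwisted affinization of a simple Lie algebra $\mathfrak g$. Up to a choice of sign convention, $X_\la$ is then the spherical Schubert variety $\overline{\mathrm{Gr}^\la}$ in its level one embedding. By \cite{FL2}, $D(m,\omega_i)$ is the KR module over $\mathfrak g[t]$ whose highest weight is $d_im$ times the $i$-th fundamental weight. Here $d_i=2/(\alpha_i,\alpha_i)$ and long roots have squared length $2$. In particular, all KR modules of types $A$, $D$, $E$ have this form.

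For $1\le b\le r$ let $\Phi_b\subset\Phi$ be the subsystem generated by the simple roots other than the $b$-th one. Call $\la\in P$ \emph{axial} if $c^no_j\in W_0\la$ for some Coxeter element $c\in W$, some $n\ge0$ and some special $j$.

\begin{theorem}\label{axial}
There is a node $b$ such that all components of $\Phi_b$ have type $A$ and such that every $\la\in P$ with $|\alpha(\la)|\le1$ for all $\alpha\in\Phi_b$ is axial. In particular, all coweights $\omega_i+k\omega_b$ with $k\ge0$ are axial, and so are all fundamental coweights.
\end{theorem}

The proof identifies $\Phi_b$ with the horizontal root system of a Coxeter element. These systems are listed in \cite{Mc}: in types $D^{(1)}$ and $E^{(1)}$ the node $b$ is the trivalent one, and in type $A^{(1)}$ every node can occur. The list is used only in an example.

A lattice polytope $\Delta\subset\mathbb R^N$ is \emph{normal} if every integer point of $m\Delta$ is a sum of $m$ integer points of $\Delta$. Its \emph{toric ideal} is the kernel of the map
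\[
\CC[x_v:v\in\Delta\cap\ZZ^N]\to\CC[z,t_1^{\pm1},\dots,t_N^{\pm1}],\qquad x_v\mapsto zt^v .
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $\la$ be axial, for instance a fundamental coweight, and let $j$ be the special node with $\la\in o_j+Q$. There exist a sequence $j_1,\dots,j_N\in I$ and a lattice polytope $\Delta_\la\subset\mathbb R^N_{\ge0}$ with the following properties.
\begin{enumerate}[label=\arabic*)]
\item For every $m\ge0$ the vectors
\[
f_{j_N}^{v_N}\cdots f_{j_1}^{v_1}\,v_{m\La_j},\qquad v\in m\Delta_\la\cap\ZZ^N,
\]
form a basis of $D(m,\la)$.
\item The polytope $\Delta_\la$ is normal.
\item In suitable coordinates on $\mathbb P(D(1,\la))$ the toric ideal of $\Delta_\la$ is an initial ideal of the ideal of $X_\la$. Thus $X_\la$ degenerates flatly, within this projective space, to the toric variety of $\Delta_\la$.
\item The toric ideal of $\Delta_\la$ is generated by quadrics.
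\item If $\widehat{\mathfrak g}$ is untwisted with dual Coxeter number $h^\vee$ and $\la\ne0$, then $h^\vee\Delta_\la$ is, within its affine span, a translate of a reflexive polytope.
\end{enumerate}
\end{theorem}

Every element of $W$ lies below some power of a given Coxeter element in the Bruhat order. Hence the varieties in Theorem~\ref{main} exhaust the affine Grassmannian.

By the \emph{weight} of $v\in\Delta_\la$ we mean $\La_j-\sum_k v_k\alpha_{j_k}$. The second part of the next theorem concerns the analogues of the permutation vertices of \cite{FM}.

\begin{theorem}\label{vertices}
An integer point of $\Delta_\la$ is a vertex if and only if it is not the midpoint of two other integer points of $\Delta_\la$. Each weight of $D(1,\la)$ lying in $W\La_j$ is the weight of exactly one integer point, and this point is a vertex.
\end{theorem}

\begin{example}
Let $\mathfrak g=\mathfrak{sl}_2$ and $\la=2\omega_1$. One may take $(j_1,j_2)=(0,1)$, and $\Delta_\la$ is the triangle with integer points $(0,0),(1,0),(1,1),(1,2)$. The basis of $D(1,\la)$ is
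\[
v_{\La_0},\quad f_0v_{\La_0},\quad f_1f_0v_{\La_0},\quad f_1^2f_0v_{\La_0},
\]
and $X_\la$ is the quadric cone in $\mathbb P^3$.
\end{example}

\begin{example}
Let $\mathfrak g$ have type $E_8$, with the nodes numbered as in \cite{Bo}, so that $b=4$. The proof of Theorem~\ref{axial} shows that for $\omega_i$ one may take $n$ to be the coefficient of the fourth simple coroot in $\omega_i$. The dimension of $\Delta_{\omega_i}$ equals that of $X_{\omega_i}$.
\[
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\ \hline
n&10&15&20&30&24&18&12&6\\
\dim\Delta_{\omega_i}&92&136&182&270&220&168&114&58
\end{array}
\]
For instance, $\Delta_{\omega_1}$ is a normal polytope of dimension $92$ with $3875+248+1$ integer points, and $30\Delta_{\omega_1}$ is reflexive.
\end{example}

\begin{remark}
Let $\widehat{\mathfrak g}$ be untwisted and let $\la=\sum n_i\omega_i$ be any dominant coweight. By \cite{FL1}, the $\mathfrak g$-module $D(m,\la)$ is isomorphic to $\bigotimes_i D(m,\omega_i)^{\otimes n_i}$. Its $\mathfrak g$-character is therefore a sum over the integer points in the $m$-th dilation of the normal polytope $\prod_i\Delta_{\omega_i}^{n_i}$. This does not produce a degeneration of $X_\la$, and we do not know whether Theorem~\ref{main} holds for all $\la$.
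\end{remark}

\section{The Minkowski property}\label{minksec}

Here we fix a Coxeter element and prove that the corresponding realization of highest weight crystals is additive.

Put $p=r+1$, write $c=s_{i_p}\cdots s_{i_1}$ and extend $(i_k)$ to a $p$-periodic sequence indexed by $\ZZ$. We call $i_k$ the \emph{color} of $k$. Let $\ZZ^\infty$ be the group of finitely supported sequences $v=(v_k)_{k\ge1}$, with standard basis $e_k$. We set $v_k=0$ for $k\le0$. For a dominant integral weight $\La$ define
\[
\sigma_k(v)=
\begin{cases}
v_k+\sum_{l>k}a_{i_ki_l}v_l, & k\ge1,\\[1mm]
-\langle\alpha_{i_k}^\vee,\La\rangle+\sum_{l\ge1}a_{i_ki_l}v_l, & 1-p\le k\le0.
\end{cases}
\]
Given $i\in I$, let $k\ge1-p$ be the smallest index of color $i$ at which $\sigma_k(v)$ attains its maximum over the indices of this color. We put $\tilde f_iv=v+e_k$ if $k\ge1$, and leave $\tilde f_iv$ undefined otherwise. Let $\Sigma(\La)\subset\ZZ^\infty$ be the set of vectors obtained from the zero vector by applying these operators.

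By a theorem of Nakashima \cite{N1}, based on \cite{K2,NZ}, the set $\Sigma(\La)$ with the operators $\tilde f_i$ is the crystal $B(\La)$ of $V(\La)$. The vector corresponding to an element $x\in B(\La)\subset B(\infty)$ is its string with respect to Kashiwara's star operators:
\begin{equation}\label{star}
v_1=\varepsilon^*_{i_1}(x),\qquad v_2=\varepsilon^*_{i_2}\big((\tilde e^*_{i_1})^{v_1}x\big),\qquad\dots
\end{equation}

The rule defining $\tilde f_i$ involves a maximum, so it is not compatible with addition. We replace it by a linear condition. For $k\ge1$ put
\[
u_k(v)=\sigma_k(v)-\sigma_{k-p}(v)=\ell_k-v_k-v_{k-p}-\sum_{k-p<l<k}a_{i_ki_l}v_l,
\]
where $\ell_k=\langle\alpha_{i_k}^\vee,\La\rangle$ for $k\le p$ and $\ell_k=0$ for $k>p$. The number $u_k(v)$ depends linearly on the pair $(\La,v)$. We say that a set $S\subset\ZZ^\infty$ of vectors with nonnegative coordinates is \emph{$\La$-closed} if for all $v\in S$ and $k\ge1$ the following holds.
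\begin{enumerate}[label=(C\arabic*)]
\item If $u_k(v)>0$, then $v+e_k\in S$.
\item If $u_k(v)<0$, then $k>p$ and $v-e_{k-p}\in S$.
\end{enumerate}

\begin{lemma}\label{descent}
Let $S$ be $\La$-closed, let $v\in S$ be nonzero, and let $i$ be the color of the last nonzero coordinate of $v$. There is an index $k\ge1$ of color $i$ such that $v'=v-e_k$ satisfies
\[
u_{k+p}(v)<0,\qquad v'\in S,\qquad u_k(v')>0,\qquad \tilde f_iv'=v.
\]
\end{lemma}

\begin{proof}
Consider the numbers $\sigma_l(v)$ for $l$ of color $i$. They vanish for large $l$, and the one at the last nonzero coordinate is positive. So there is a largest index $k$ at which they attain their maximum. Then $u_{k+p}(v)<0$, and (C2) gives $k\ge1$ and $v'\in S$.

For $l$ of color $i$ the difference $\sigma_l(v)-\sigma_l(v')$ equals $2$ if $l<k$, equals $1$ if $l=k$, and vanishes if $l>k$. Hence $k$ is the smallest index of color $i$ at which $\sigma_l(v')$ is maximal. This gives the last two assertions.
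\end{proof}

\begin{lemma}\label{unique}
Every nonempty $\La$-closed set equals $\Sigma(\La)$.
\end{lemma}

\begin{proof}
Let $S$ be such a set. Lemma~\ref{descent} and induction on the sum of the coordinates show that $S$ contains the zero vector and that $S\subset\Sigma(\La)$. If $\tilde f_iv=v+e_k$, then $u_k(v)>0$ by the choice of $k$. So $S$ is stable under the $\tilde f_i$ by (C1), and $\Sigma(\La)\subset S$.
\end{proof}

It remains to see that a nonempty closed set exists. The linear algebra data used for this are, up to signs, the points of Nakajima's graded quiver varieties \cite{Nak}.

\begin{lemma}\label{exists}
The set $\Sigma(\La)$ is $\La$-closed.
\end{lemma}

\begin{proof}
Choose positive integers $m_i$ with $m_ia_{ij}=m_ja_{ji}$. Take a graph with $m_i$ vertices of each color $i$, in which vertices of the same color are not adjacent and every vertex of color $i$ is joined to the vertices of color $j\ne i$ by exactly $-a_{ij}$ edges in total. Multiple edges are allowed. Such a graph exists because the two colors $i,j$ have equally many half-edges to be matched.

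A \emph{representation of dimension} $v\in\ZZ^\infty$ consists of the following data.
\begin{itemize}
\item A complex vector space $M_{x,k}$ of dimension $v_k$ for every $k$ and every vertex $x$ of color $i_k$. Thus $M_{x,k}=0$ for $k\le0$.
\item A linear map $M_{x,k}\to M_{y,l}$ for every edge joining $x$ to a vertex $y$. Here $l$ is the unique index with $k-p<l<k$ having the color of $y$.
\item A linear map $M_{x,k}\to\CC^{\ell_k}$ for every $k\ge1$ and every $x$ of color $i_k$.
\end{itemize}
For $k\ge1$ put $N_{x,k}=\CC^{\ell_k}\oplus\bigoplus M_{y,l}$, the sum being taken over the edges at $x$. Each of these edges also carries a map $M_{y,l}\to M_{x,k-p}$. So the data assemble into sequences
\[
M_{x,k}\xrightarrow{\ \varphi_{x,k}\ }N_{x,k}\xrightarrow{\ \psi_{x,k}\ }M_{x,k-p},
\]
where $\psi_{x,k}$ vanishes on $\CC^{\ell_k}$. The maps leaving $M_{x,k}$ are exactly the components of $\varphi_{x,k}$, and the maps entering $M_{x,k-p}$ are exactly the components of $\psi_{x,k}$. Moreover,
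\[
u_k(v)=\dim N_{x,k}-\dim M_{x,k}-\dim M_{x,k-p}.
\]
Call a representation \emph{admissible} if all $\varphi_{x,k}$ are injective and all compositions $\psi_{x,k}\varphi_{x,k}$ vanish. Let $S$ be the set of dimensions of admissible representations. It contains the zero vector, so by Lemma~\ref{unique} it suffices to check that it is closed. Take an admissible representation of dimension $v$.

Suppose that $u_k(v)>0$. For every $x$ of color $i_k$ the kernel of $\psi_{x,k}$ has dimension greater than $v_k$, so it contains a vector $z_x$ outside the image of $\varphi_{x,k}$. Add a new basis vector to $M_{x,k}$, let $\varphi_{x,k}$ send it to $z_x$, and keep all maps on the old spaces. As vertices of the same color are not adjacent, the spaces $N_{x,k}$ do not change. The new $\varphi_{x,k}$ are injective and satisfy $\psi_{x,k}\varphi_{x,k}=0$. All other maps $\varphi$ take their values in the old spaces, so the other conditions are preserved. Hence $v+e_k\in S$.

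Suppose that $u_k(v)<0$. For every $x$ of color $i_k$ the rank of $\psi_{x,k}$ is at most $\dim N_{x,k}-v_k<v_{k-p}$. In particular, $k>p$. Replace each $M_{x,k-p}$ by a hyperplane containing the image of $\psi_{x,k}$. The result is a subrepresentation, and so it is admissible. Hence $v-e_{k-p}\in S$.
\end{proof}

\begin{proposition}\label{mink}
Let $\La,\La'$ be dominant integral weights and let $s\ge1$ be an integer. Then
\[
\Sigma(\La)+\Sigma(\La')=\Sigma(\La+\La'),\qquad
\{v\in\ZZ^\infty: sv\in\Sigma(s\La)\}=\Sigma(\La).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{unique} it is enough to show that the left-hand sides are closed for $\La+\La'$ and $\La$ respectively.

We have $u_k(v+v')=u_k(v)+u_k(v')$, where each term is computed with the appropriate highest weight. If the sum is positive, or negative, then so is one of the summands. Applying Lemma~\ref{exists} to that summand gives (C1) and (C2).

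Now let $sv\in\Sigma(s\La)$. If $u_k(v)>0$, then $u_k(sv)\ge s$. Adding $e_k$ decreases $u_k$ by one, so (C1) can be applied $s$ times, and $s(v+e_k)\in\Sigma(s\La)$. Subtracting $e_{k-p}$ increases $u_k$ by one, which gives (C2) in the same way.
\end{proof}

\section{Axial coweights}\label{axialsec}

This section is devoted to the proof of Theorem~\ref{axial}. Fix a Coxeter element $c\in W$. We use the fact that in an infinite irreducible Coxeter group all powers of a Coxeter word are reduced \cite{Sp}.

Write $c=xs_0y$, where $c_0=xy$ is a Coxeter element of $W_0$. The reflection $s_0$ fixes the wall $\{\theta=1\}$, where $\theta\in\Phi$ is the highest root. Putting $\beta=x\theta$ we obtain
\begin{equation}\label{linear}
c(q)=\bar c(q)+\beta^\vee\quad(q\in E),\qquad \bar c=s_\beta c_0 .
\end{equation}
The element $c_0$ has no nonzero fixed vectors, so the fixed space of $\bar c$ has dimension at most one. If it were zero, then $c$ would have a fixed point and finite order. Hence this space is a line $L$.

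Let $\Psi\subset\Phi$ consist of the roots vanishing on $L$, and let $W_\Psi$ and $Q_\Psi$ be its Weyl group and coroot lattice. The pointwise stabilizer of $L$ in $W_0$ is $W_\Psi$, so $\bar c\in W_\Psi$. Since $\bar c$ fixes nothing outside $L$, the system $\Psi$ has rank $r-1$. Consequently $\Psi=z\Phi_b$ for some $z\in W_0$ and some node $b$.

As in \cite{Mc}, the walls $\{\alpha=n\}$ with $\alpha\in\Psi$ will be called \emph{horizontal}. Let $T$ be the closure of the region containing $A$ in the complement of the horizontal walls. It is the product of $L$ and of simplices $T_1,\dots,T_a$, which are closed alcoves of the components of $\Psi$. The set $T$ meets every orbit of $W_\Psi\ltimes Q_\Psi$ in exactly one point.

\begin{lemma}\label{tube}
We have $cT=T$, and all components of $\Psi$ have type $A$.
\end{lemma}

\begin{proof}
The element $c$ permutes the horizontal walls. Some positive power of $c$ is a translation along $L$ and preserves each of them. Suppose that a wall $H$ separates $A$ from $cA$. Then $c^nH$ separates $c^nA$ from $c^{n+1}A$. The powers of the Coxeter word are reduced, so the gallery they define crosses no wall twice. Thus the walls $c^nH$ with $n\ge0$ are distinct, and $H$ is not horizontal. This proves $cT=T$.

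Since $\bar c\in W_\Psi$, the map induced by $c$ on $E/L$ acts separately on the affine spans of the simplices $T_1,\dots,T_a$. Its linear part has no nonzero fixed vectors, so it has a single fixed point in each simplex. The barycenter of any orbit of vertices is fixed. Hence $c$ permutes the vertices of each simplex transitively. One of these vertices is the image of the origin, and $c$ preserves $P$. So the roots of the corresponding component take integer values at all the vertices. This means that all coefficients of its highest root equal $1$, that is, the component has type $A$.
\end{proof}

\begin{lemma}\label{points}
Every point of $T\cap P$ has the form $c^no_j$ with $n\in\ZZ$ and $j$ special.
\end{lemma}

\begin{proof}
The operator $1-c_0$ maps $P$ onto $Q$. Indeed, its matrix with respect to the fundamental coweights and the simple coroots, ordered as the factors of $c_0$, is unitriangular. On the other hand, for $q\in P$ we have
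\[
q-c_0q=(q-\bar cq)+(\bar cq-s_\beta\bar cq)\in Q_\Psi+\ZZ\beta^\vee .
\]
Therefore $Q=Q_\Psi+\ZZ\beta^\vee$. By \eqref{linear} we also have $cq\in q+\beta^\vee+Q_\Psi$ for all $q\in P$.

Let $\mu\in T\cap P$ and let $j$ be the special node with $\mu\in o_j+Q$. By the above, $\mu\in c^no_j+Q_\Psi$ for some $n\in\ZZ$. By Lemma~\ref{tube}, both $\mu$ and $c^no_j$ lie in $T$. As they belong to the same orbit of $W_\Psi\ltimes Q_\Psi$, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{axial}]
The components of $\Phi_b=z^{-1}\Psi$ have type $A$ by Lemma~\ref{tube}. Suppose that $|\alpha(\la)|\le1$ for all $\alpha\in\Phi_b$. Then $z\la$ lies in the set
\[
\{q\in E:|\alpha(q)|\le1\text{ for all }\alpha\in\Psi\}=W_\Psi T .
\]
Thus $W_0\la$ meets $T$, and by Lemma~\ref{points} it contains a point $c^no_j$. If $n<0$, we replace $c$ by the Coxeter element $c^{-1}$. So $\la$ is axial. Finally, in type $A$ the coefficients of a root with respect to the simple roots are $0$ and $\pm1$. Hence $\omega_i+k\omega_b$ satisfies the hypothesis.
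\end{proof}

\section{Bases and toric degenerations}\label{basissec}

We now prove all parts of Theorem~\ref{main} except the fourth. Choose $c$ and $n\ge0$ with $c^no_j\in W_0\la$ and use the notation of Section~\ref{minksec} for this $c$. Call an index $k$ \emph{forbidden} if $k>np$ and $i_k=0$, and put
\[
F_m=\{v\in\Sigma(m\La_j): v_k=0\text{ for all forbidden }k\}.
\]

We recall the facts about Demazure modules that we need. For $w\in W$ let $V_w(\La)$ be the module generated by $v_{w\La}$ over the Borel subalgebra. By \cite{K2} it is spanned by the lower global basis vectors indexed by a finite subset $B_w(\La)\subset B(\La)$. If $s_iw>w$, then $B_{s_iw}(\La)$ is obtained from $B_w(\La)$ by applying all powers of $\tilde f_i$, and $V_{s_iw}(\La)$ is obtained from $V_w(\La)$ by applying all powers of $f_i$. Furthermore, if $w=s_{i_l}\cdots s_{i_1}$ is reduced, then $B_w(\La)$ consists of the vectors in $\Sigma(\La)$ whose coordinates vanish beyond the $l$-th one \cite{N2}.

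\begin{lemma}\label{face}
The lower global basis vectors indexed by $F_m$ form a basis of $D(m,\la)$.
\end{lemma}

\begin{proof}
Put $\La=m\La_j$ and let $w$ be the longest element of $W_0c^n$. Then $D(m,\la)=V_w(\La)$, and $B_w(\La)$ is the smallest set that contains $B_{c^n}(\La)$ and is stable under the $\tilde f_i$ with $i\ne0$. The word $s_{i_{np}}\cdots s_{i_1}$ for $c^n$ is reduced, so $B_{c^n}(\La)$ consists of the vectors with $v_k=0$ for $k>np$.

An operator $\tilde f_i$ changes only coordinates of color $i$, whence $B_w(\La)\subset F_m$. Conversely, let $v\in F_m\setminus B_{c^n}(\La)$. The last nonzero coordinate of $v$ has a color $i\ne0$. By Lemmas~\ref{descent} and~\ref{exists} we have $v=\tilde f_i(v-e_k)$ with $v-e_k\in F_m$. Induction on the sum of the coordinates gives $v\in B_w(\La)$.
\end{proof}

In particular, $F_1$ is finite. We define $\Delta_\la$ to be its convex hull. Vectors in $\Sigma(\La_j)$ have nonnegative coordinates, so Proposition~\ref{mink} yields
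\begin{equation}\label{sum}
F_m=F_1+\dots+F_1\qquad(m\text{ summands}).
\end{equation}
Let $k_1<\dots<k_N$ be the indices at which some vector of $F_1$ is nonzero, and put $j_a=i_{k_a}$. By \eqref{sum} we may regard every $F_m$ as a subset of $\ZZ^N$.

\begin{lemma}\label{normal}
We have $F_m=m\Delta_\la\cap\ZZ^N$. Consequently, $\Delta_\la$ is normal.
\end{lemma}

\begin{proof}
One inclusion follows from \eqref{sum}. If $v\in m\Delta_\la$ is an integer point, then for some $s\ge1$ the vector $sv$ is a sum of $sm$ points of $F_1$. Thus $sv\in F_{sm}$, and the second part of Proposition~\ref{mink} gives $v\in F_m$. Normality is now the statement \eqref{sum}.
\end{proof}

This proves part 2). To pass from crystals to bases we use the highest term argument of \cite{FN}. For $\xi\in D(m,\la)^*$ consider the polynomial
\[
g_\xi(t)=\big\langle\xi,\ \exp(t_Nf_{j_N})\cdots\exp(t_1f_{j_1})\,v_{m\La_j}\big\rangle .
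\]
The vector on the right lies in the cone over the $m$-th Veronese image of $X_\la$. Indeed, the factors with $k_a\le np$ follow a subword of the word for $c^n$, and the remaining factors belong to $\mathcal P$. Hence $\xi\mapsto z^mg_\xi$ is a ring homomorphism from the coordinate ring of $X_\la$ to $\CC[z,t_1,\dots,t_N]$. Let $\xi_v$, $v\in F_m$, be the basis of $D(m,\la)^*$ dual to the basis of Lemma~\ref{face}. We order monomials lexicographically with $t_1>t_2>\dots>t_N$.

\begin{lemma}\label{leading}
The largest monomial of $g_{\xi_v}$ is $t^v$.
\end{lemma}

\begin{proof}
Let $G^*(x)$, $x\in B(\infty)$, be the upper global basis at $q=1$, viewed as a set of linear forms on the algebra $U^-$ generated by the $f_i$. If $v$ corresponds to $x$, then $\xi_v(yv_{m\La_j})=G^*(x)(y)$ for every $y\in U^-$ such that $yv_{m\La_j}\in D(m,\la)$. The upper global basis has the following property \cite{K1}. If $a=\varepsilon_i^*(x)$, then for all $y\in U^-$
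\[
G^*(x)(yf_i^{a+1})=0,\qquad G^*(x)(yf_i^a)=a!\,G^*\big((\tilde e_i^*)^ax\big)(y).
\]
We apply it successively to $f_{j_1},f_{j_2},\dots$ and use \eqref{star}. The omitted coordinates of $v$ are zero, so they do not affect the recursion, and it ends at the highest element of $B(\infty)$. We find that $t^v$ occurs with coefficient $1$ and that no larger monomial occurs.
\end{proof}

\begin{proof}[Proof of parts 1) and 3) of Theorem~\ref{main}]
The coefficient of $t^{v'}$ in $g_{\xi_v}$ is a nonzero multiple of the value of $\xi_v$ on $f_{j_N}^{v'_N}\cdots f_{j_1}^{v'_1}v_{m\La_j}$. By Lemma~\ref{leading}, the matrix of these values for $v,v'\in F_m$ is triangular with nonzero diagonal entries. Together with Lemmas~\ref{face} and~\ref{normal} this proves 1).

Take $x_v=\xi_v$, $v\in F_1$, as coordinates on $\mathbb P(D(1,\la))$. Let $J$ be the ideal of $X_\la$ and $J_0$ the toric ideal of $\Delta_\la$. Choose an integer linear form $\eta$ on $\ZZ^N$ which induces the lexicographic order on the finitely many exponents occurring in the $g_{\xi_v}$, $v\in F_1$. Give $x_v$ the weight $\eta(v)$. An element of $J$ vanishes under the substitution $x_v\mapsto zg_{\xi_v}$, so its part of largest weight vanishes under $x_v\mapsto zt^v$. Thus $\mathrm{in}_\eta J\subset J_0$. In degree $m$ both ideals have codimension $|F_m|$: the first by Lemma~\ref{face} and the second by \eqref{sum}. Hence they are equal.
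\end{proof}

\begin{proof}[Proof of part 5) of Theorem~\ref{main}]
Let $R$ and $R_0$ be the quotients of the polynomial ring by $J$ and $J_0$. The ring $R_0$ is a normal semigroup ring, so it is Cohen--Macaulay by Hochster's theorem. By part 3), $R$ is normal and Cohen--Macaulay as well.

It is well known that the canonical sheaf of $X_\la$ is $\mathcal O(-h^\vee)$; we recall the reason. Take $\la$ dominant. The open orbit $\mathrm{Gr}^\la$ is smooth, its complement has codimension at least $2$, and it is an affine space bundle over a flag variety of $\mathfrak g$. A line bundle on it is therefore determined by its torus weight at the fixed point $\la$. The tangent weights at this point add up to
\[
\sum_{\alpha>0}\alpha(\la)\,\alpha=h^\vee(\la,\cdot),
\]
where $(\cdot,\cdot)$ is the normalized invariant form, and $(\la,\cdot)$ is the weight of $\mathcal O(1)$.

It follows that $R$ is Gorenstein with canonical module $R(-h^\vee)$, so its Hilbert series satisfies $H(1/t)=\pm t^{h^\vee}H(t)$. The ring $R_0$ has the same Hilbert series. By Stanley's theorem \cite[Theorem 4.4]{S}, a graded Cohen--Macaulay domain whose Hilbert series has this symmetry is Gorenstein, with canonical module generated in degree $h^\vee$. The canonical module of $R_0$ is spanned by the interior integer points of the cone over $\Delta_\la$. Its generator is thus an integer point of $h^\vee\Delta_\la$ at lattice distance one from every facet, which is the assertion.
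\end{proof}

\section{Quadratic relations and vertices}\label{vertsec}

It remains to prove part 4) of Theorem~\ref{main} and Theorem~\ref{vertices}. We again view $F_1$ as a subset of $\ZZ^\infty$. A \emph{move} on an $m$-tuple of points of $F_1$ replaces two of its members by two points of $F_1$ with the same sum. The toric ideal is spanned by the binomials attached to pairs of tuples with equal sums. So part 4) is equivalent to the following statement.

\begin{proposition}\label{moves}
Any two $m$-tuples of points of $F_1$ with the same sum are connected by moves.
\end{proposition}

\begin{proof}
Denote the sum by $s\in F_m$. We use induction on the sum of the coordinates of $s$, the case $s=0$ being trivial. Let $s\ne0$. Lemma~\ref{descent}, applied to $\Sigma(m\La_j)$, gives an index $k$ with
\[
s_k>0,\qquad u_{k+p}(s)<0,\qquad u_k(s-e_k)>0 .
\]
In particular, $k$ is not forbidden.

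By a \emph{lift} of a tuple with sum $s-e_k$ we mean a tuple of points of $F_1$ obtained from it by adding $e_k$ to one member. Such a tuple has a member with $u_k>0$, so it has a lift by (C1). Two distinct lifts of the same tuple differ by a move. Moreover, every tuple with sum $s$ is a lift: it has a member with $u_{k+p}<0$, and by (C2) we may subtract $e_k$ from this member.

By the induction hypothesis it now suffices to consider two tuples with sum $s-e_k$ that differ by one move, and to show that they have lifts differing by at most one move. If some member not involved in the move has $u_k>0$, we add $e_k$ to it in both tuples. Otherwise the sum of $u_k$ over the two members involved is positive, and this holds in both tuples. Then in each tuple we can add $e_k$ to one of these two members. In both cases the lifts agree outside the two positions of the move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertices}]
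A vertex is not a midpoint of two other points of the polytope. Suppose that $v\in F_1$ is not a vertex. Then for some $m$ the vector $mv$ is a sum of $m$ vertices. By Proposition~\ref{moves} the tuple $(v,\dots,v)$ admits a move that changes it. This means that $2v=v'+v''$ with $v',v''\in F_1\setminus\{v\}$.

Next let $\mu\in W\La_j$ be a weight of $D(1,\la)$. It has multiplicity one in $V(\La_j)$, so exactly one point of $F_1$ has weight $\mu$. There is a linear form whose maximum on the weights of $V(\La_j)$ is attained only at $\mu$. Composing it with the weight map, we see that the points of $\Delta_\la$ of weight $\mu$ form a face. The vertices of this face belong to $F_1$, so the face is a single point.
\end{proof}

\end{document}
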